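\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\em Proof}.\/}{\hfill$\Box$\medskip}

\def\Zset{{\mathbb Z}}
\def\Qset{{\mathbb Q}}
\def\Sscr{\mathcal{S}}
\def\eps{\varepsilon}

\begin{document}

\title{Crystals of rank two: towers of sails, axioms, relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We show that every highest weight crystal of rank two, of
finite, affine or hyperbolic type, is assembled from planar grids by iterating
one operation, whose parameters are Chebyshev numbers. In particular, a
$G_2$-crystal arises from a rectangle in four steps. This yields an axiomatic
characterization of the highest weight crystal graphs of all symmetrizable
Kac--Moody algebras, and a complete and irredundant system of relations for
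every crystal of rank two.
\smallskip

{\em Keywords}\,: Crystal graph, Kac--Moody algebra, String parameters,
Chebyshev polynomials
\smallskip

{\em AMS Subject Classification}\, 17B37, 17B67, 05C75, 05E10
\end{quote}

\section{Introduction}\label{sec:intr}

Kashiwara~\cite{Kas-95} attached an edge-colored directed graph $B(\lambda)$,
the {\em crystal}, to each integrable highest weight module of a symmetrizable
Kac--Moody algebra. Its vertices can be parametrized by paths~\cite{Lit-94} or
by integer points of polyhedra~\cite{Lit-98,NZ,Nak}. A different problem is to
understand $B(\lambda)$ as a graph: how it is put together, which relations
hold in it, and how to recognize it among colored graphs. An argument of Kang
et al.~\cite{KKM} reduces the recognition to two colors. The difficulty then
depends on the order $m\in\{2,3,4,6,\infty\}$ of the product of the two simple
reflections.

Stembridge~\cite{Stem} found axioms for $m\le3$. For $m=4$ the relations were
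determined by Sternberg~\cite{Stern}, and axioms were proposed by Danilov,
Karzanov and Koshevoy~\cite{B-2} and, in Stembridge's style, by
Tsuchioka~\cite{Ts}. For $m=6$, computations show more than forty relations
(see~\cite{HL}). For $m=\infty$, Tsuchioka expects that no finite list of
relations suffices, and asks whether an infinite one can be written down
uniformly.

Our starting point is a construction from~\cite{A-2,B-2}. An $A_2$-crystal is
obtained from a rectangular grid by replacing each line with a planar piece
called a {\em sail}. A second replacement, with sails of another shape, gives a
$B_2$-crystal. We prove that these are the two smallest cases of a structure
present in every crystal of rank two.

We define one operation $\Sscr_s$, depending on a pair $s$ of positive
integers, and show that $B(\lambda)$ is the first member of a {\em tower}
$$
B(\lambda)=H_0,\ H_1,\ H_2,\ \ldots,\qquad H_r=\Sscr_{s^{(r)}}(H_{r+1}),
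$$
where the $s^{(r)}$ are explicit Chebyshev numbers (Theorem~\ref{tm:tower}).
For finite $m$ the tower ends with a grid, so it is a construction of the
crystal. For $G_2$ one of the four steps uses sails of the shape that belongs
to the affine type $A_1^{(1)}$. For $m=\infty$ the tower does not end.

Next, having a tower turns out to be the defining property of crystals. This
gives axioms, of the same form in all types, for the highest weight crystals of
every symmetrizable Kac--Moody algebra (Theorem~\ref{tm:axioms}).

Finally, the unit squares in the sails of all levels form a complete and
irredundant system of relations: filling them in makes the crystal graph
contractible (Theorem~\ref{tm:rel}). This is a uniform list of the kind asked
for in~\cite{Ts}, given by closed walks rather than by confluence diagrams. For
$m=\infty$ our axioms involve infinitely many levels, and we do not claim that
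they can be checked in neighborhoods of bounded radius.

Section~\ref{sec:constr} describes the operation, and Section~\ref{sec:axiom}
states the axioms and the relations. In Section~\ref{sec:model} we introduce
coordinates adapted to the tower and prove Theorem~\ref{tm:tower}.
Section~\ref{sec:conv} completes the other two proofs. The link between our
coordinates and crystals is established in the Appendix. The proofs use only
standard facts on Kashiwara's embedding and string parameters, and are
independent of~\cite{A-2,B-2}.

\section{An explicit construction}\label{sec:constr}

Edges of color $i$ go from $v$ to $f_iv$. A maximal path of color $i$ is an
{\em $i$-string}, and $\eps_i(v)$, $\varphi_i(v)$ are the distances from $v$ to
the beginning and to the end of its $i$-string.

Except where an arbitrary rank is mentioned, the colors are 1 and 2, and
$\{i,j\}=\{1,2\}$. Put $a_i=-\langle\alpha_j,\alpha_i^\vee\rangle$ and
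$\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$. Then $m=2,3,4,6,\infty$
according as $a_1a_2=0,1,2,3$ or $a_1a_2\ge4$. Let $i_k$ be $i$ for odd $k$ and
$j$ for even $k$. Define
\begin{equation}\label{eq:c}
c^i_0=0,\qquad c^i_1=1,\qquad c^i_{k+1}=a_{i_{k+1}}c^i_k-c^i_{k-1}.
\end{equation}
Up to a positive factor, $c^i_k$ is the value of the Chebyshev polynomial
$U_{k-1}$ at $\frac12\sqrt{a_1a_2}$. We have $c^i_k>0$ for $0<k<m$. If $m$ is
finite, then $c^i_{m-1}=1$, $c^i_m=0$ and $c^i_{m+1}=-1$. The sequences $c^i_k$
and $c^j_{k-1}$ obey the same recurrence in $k$, whence
\begin{equation}\label{eq:wr}
c^i_kc^j_k-c^i_{k+1}c^j_{k-1}=1 .
\end{equation}
The {\em slopes of level $r$} are the numbers $s^{(r)}_i=c^j_{r+2}$, for
$0\le r<m-2$. For example:
$$
\begin{array}{c|c|l}
\mbox{type}&(a_1,a_2)&s^{(0)},\ s^{(1)},\ \ldots\\ \hline
A_2&(1,1)&(1,1)\\
B_2&(1,2)&(1,2),\ (1,1)\\
G_2&(3,1)&(3,1),\ (2,2),\ (3,1),\ (1,1)\\
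A_1^{(1)}&(2,2)&(2,2),\ (3,3),\ (4,4),\ \ldots
\end{array}
$$

\medskip
{\bf Webs.} A {\em web} consists of strings and vertices. A string is a
directed segment of rational length (possibly zero), with a color and a marked
rational point, its {\em center}. Each string carries finitely many vertices at
rational positions, one of them at its beginning. Each vertex lies on exactly
one string of each color, and strings meet only at vertices. A center need not
be a vertex.

Let $u$ be a point of an $i$-string. The center cuts the portion of the string
that precedes $u$ into two parts, possibly empty. Let $p_i(u)$ be the length of
the part before the center, and $q_i(u)$ the length of the part after it.

\medskip
{\bf Sails.} Fix a pair $s=(s_1,s_2)$ of positive integers and a web $H$. For a
point $u$ of an $i$-string $L$, put
\begin{equation}\label{eq:xy}
x_i(u)=p_i(u)+\frac{q_i(u)}{s_j},\qquad y_i(u)=\frac{p_i(u)}{s_i}+q_i(u).
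\end{equation}
This places $L$ in the plane as a broken line, the {\em diagonal}, with slope
$1/s_i$ before the center and slope $s_j$ after it. The {\em sail} of $L$ is
the region bounded by the diagonal, by the line $x=0$ on the left, and by the
horizontal line through the end of $L$ on top. We draw in it:
\begin{itemize}
\item for each vertex $u$ of $L$ with $x_i(u)\in\Zset$, a vertical segment of
color $j$, directed from $u$ to the top side;
\item for each vertex $u'$ of $L$ with $x_j(u')\in\Zset$, a horizontal segment
of color $i$, directed from the left side to $u'$.
\end{itemize}
Here $x_j(u')$ is computed on the other string through $u'$. The two segments
meet exactly when $u\le u'$ on $L$. Their common point is denoted by
$[u,u']_i$, and $u$ is called its {\em tail}.

Suppose a vertex $u$ has $x_j(u)\in\Zset$. Then a horizontal segment of color
$i$ ends at $u$ in the sail of its $i$-string, and a vertical segment of color
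$i$ starts at $u$ in the sail of its $j$-string. Their concatenation is
declared to be an $i$-string with center $u$. These are the strings of a new
web $\Sscr_s(H)$. Its vertices are the points $[u,u']_i$, where $[u,u]_1$ is
identified with $[u,u]_2$. Every new string begins at a vertex, because
$x_i=0$ at the beginning of an $i$-string of $H$.

A {\em grid} is the product of two finite paths with edges of unit length. Its
centers may be chosen arbitrarily: we only apply $\Sscr_{(1,1)}$ to it, and
this operation ignores them.

A {\em tower} over a 2-colored graph $G$ is a sequence of webs $H_r$, with
$0\le r\le m-2$ (all $r\ge0$ if $m=\infty$), such that:
\begin{itemize}
\item $H_0$ is $G$, with edges of unit length and some choice of centers;
\item $H_r=\Sscr_{s^{(r)}}(H_{r+1})$ for $r<m-2$;
\item $H_{m-2}$ is a grid if $m$ is finite.
\end{itemize}

\begin{theorem}\label{tm:tower}
Every crystal $B(\lambda)$ of rank two has a tower. If $m$ is finite, then
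$$
B(\lambda)=\Sscr_{s^{(0)}}\Sscr_{s^{(1)}}\cdots\Sscr_{s^{(m-3)}}(\Gamma),
$$
where $\Gamma$ is the grid whose $i$-strings have length $\lambda_{i_{m-1}}$.
\end{theorem}

For $A_2$ and $B_2$ this is the construction of~\cite{A-2,B-2}, up to the names
of the intermediate colors. The $\otimes$-vertices of~\cite{B-2} are the
vertices of $H_1$ with $x_1\notin\Zset$.

As an example, take $G_2$ with $(a_1,a_2)=(3,1)$ and
$(\lambda_1,\lambda_2)=(1,0)$. Each $H_r$ is then a directed path. We list its
strings of nonzero length in order, writing $i[p|q]$ for an $i$-string with
length $p$ before the center and $q$ after it:
$$
\begin{array}{ll}
H_4:&1[0|1]\\[2pt]
H_3:&2[0|1]\quad 1[1|0]\\[2pt]
H_2:&1[0|1]\quad 2[\frac13|\frac13]\quad 1[1|0]\\[2pt]
H_1:&2[0|1]\quad 1[\frac12|\frac12]\quad 2[\frac12|\frac12]\quad 1[1|0]\\[2pt]
H_0:&1[0|1]\quad 2[\frac13|\frac23]\quad 1[1|1]\quad 2[\frac23|\frac13]\quad 1[1|0].
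\end{array}
$$
The last line is the crystal with 7 vertices. For
$(\lambda_1,\lambda_2)=(0,1)$ the webs $H_4,\ldots,H_0$ have $2,3,5,8,14$
vertices.

\medskip
\noindent{\bf Remark 1.} The tower of Theorem~\ref{tm:tower} can be read from
the graph alone. By~(\ref{eq:lin}) below, $\eps_j$ decreases at rate $a_j$ along
an $i$-string up to the center and is constant afterwards. This locates the
centers of $H_0$. Cutting $H_r$ at its centers gives the sails, that is, the
strings of $H_{r+1}$. The center of a diagonal is then determined by its two
ends and its two slopes.

\section{Axioms and relations}\label{sec:axiom}

Fix a symmetrizable generalized Cartan matrix of any rank. Let $G$ be a
connected directed graph whose edges are colored by the simple roots. Consider
the following conditions.
\begin{itemize}
\item[{\bf(T0)}] Each monochromatic component is a finite directed path, and
one cannot go backwards along edges forever.
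\item[{\bf(T1)}] Along an edge of color $i$, the number $\varphi_k-\eps_k$
decreases by $\langle\alpha_i,\alpha_k^\vee\rangle$, for every color $k$.
\item[{\bf(T2)}] For any two colors, each 2-colored component has a tower, with
the slopes given by the corresponding $2\times2$ submatrix.
\end{itemize}

\begin{theorem}\label{tm:axioms}
The graph $G$ is isomorphic to some $B(\lambda)$ if and only if it satisfies
(T0)--(T2).
\end{theorem}

Necessity follows from Theorem~\ref{tm:tower}, since the 2-colored components
of $B(\lambda)$ are highest weight crystals of rank two. Sufficiency is proved
in Section~\ref{sec:conv}.

\medskip
{\bf Relations.} We return to rank two and to the tower of $B(\lambda)$
constructed in Section~\ref{sec:model}. There the vertices of each sail are all
the points of a unit square lattice that lie in it. A {\em square of level $r$}
is a unit square whose four corners lie in one sail of $H_r$. For $r=m-2$ it
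means a cell of the grid.

Regard $H_r$ as a topological graph. The vertices of $H_{r+1}$ are points of
$H_r$, namely its centers. For each edge of $H_{r+1}$, choose any path in $H_r$
that has the same ends and stays in the sail of the string containing this
edge. We get a map $\iota_r\colon H_{r+1}\to H_r$. The composition
$\iota_0\cdots\iota_{r-1}$ turns the boundary of a square of level $r$ into a
closed walk in $B(\lambda)$.

\begin{theorem}\label{tm:rel}
Attach a disk to $B(\lambda)$ along each of these walks, for all squares of all
levels. The resulting complex is contractible. Thus every relation in
$B(\lambda)$ follows from the squares of the tower, and no square follows from
the others.
\end{theorem}

\section{Address model}\label{sec:model}

Theorem~\ref{tm:tower} is trivial for $m=2$, so let $m\ge3$. The {\em string
parameters} $t^i(b)=(t_1,t_2,\ldots)$ of $b\in B(\infty)$ are defined as
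follows: apply $e_{i_1}$ as many times as possible, say $t_1$ times, then
$e_{i_2}$ as many times as possible, say $t_2$ times, and so on. In particular,
$t^i_1=\eps_i$. We enlarge $B(\infty)$ to a set $B_\Qset$ with rational string
parameters by allowing division by positive integers (see the Appendix). We use
two standard facts~\cite{Kas-96,Lit-98}.
\begin{itemize}
\item[(S1)] For either $i$, an element of $B_\Qset$ is determined by $t^i$, and
it lies in $B(\infty)$ exactly when $t^i$ is integral.
\item[(S2)] For either $i$, the subset $B(\lambda)\subset B(\infty)$ is given
by the inequalities
$$
\beta_k:=\Big\langle\lambda-\sum_{l>k}t_l\alpha_{i_l},\,\alpha^\vee_{i_k}\Big\rangle-t_k\ge0
\qquad(k\ge1).
$$
\end{itemize}
By scaling, the subset $B_\Qset(\lambda)\subset B_\Qset$ defined by these
inequalities does not depend on $i$ either.

An {\em address} is an array $d=(d^1_r,d^2_r)_{0\le r\le m-2}$ of nonnegative
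rationals, with finitely many nonzero entries, such that
$$
d^1_rd^2_r=0\qquad\mbox{for all } r<m-2 .
$$
Let $g^i_r$ be the address with $d^i_r=1$ and all other entries zero. Define
linear maps $T^1,T^2$ by
$$
T^i(g^i_r)=(c^i_1,\ldots,c^i_{r+1},0,0,\ldots),\qquad
T^j(g^i_r)=(0,c^i_1,\ldots,c^i_{r+1},0,\ldots).
$$
An address resembles a Lakshmibai--Seshadri path~\cite{Lit-94}: it puts weights
on a chain of words of increasing length. The next statement is proved in the
Appendix.

\begin{prop}\label{pr:addr}
For every address $d$ there is an element $b(d)\in B_\Qset$ such that
$t^1(b(d))=T^1(d)$ and $t^2(b(d))=T^2(d)$.
\end{prop}

We write $t^i$ and $\eps_i$ for the values at $b(d)$, so that
$\eps_i=\sum_rd^i_r$. Let $X_r$ be the set of addresses that vanish at all
levels below $r$. For $r<m-2$ let $X^i_r=\{d\in X_r\colon d^i_r=0\}$. Then
$$
X_r=X^1_r\cup X^2_r,\qquad X_{r+1}=X^1_r\cap X^2_r .
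$$
We also put $X^1_{m-2}=X^2_{m-2}=X_{m-2}$. For $d\in X^i_r$ and $t=t^i$, the
definitions give
\begin{equation}\label{eq:harm}
t_k=c^i_k\eps_i+c^j_{k-1}\eps_j\qquad(1\le k\le r+2).
\end{equation}
So $t_1,\ldots,t_{r+2}$ obey the recurrence~(\ref{eq:c}).

We also need the linear forms $w_k=c^i_kt_{k+1}-c^i_{k+1}t_k$, which occur
in~\cite{Nak}. Evaluating them on the $g^1_r,g^2_r$ by means
of~(\ref{eq:wr}), we obtain for every address
\begin{equation}\label{eq:w}
w_k=\sum_{r\ge k-1}d^j_r-c^i_{k+1}\big(c^i_k\,d^i_{k-1}+c^j_{k-1}\,d^j_{k-2}\big)
\qquad(1\le k<m),
\end{equation}
where $d^j_{-1}=0$.

\medskip
{\bf Polygons.} Fix $r<m-2$ and $i$. Put $\ell=r+2$, $s=s^{(r)}$ and
$\gamma=c^j_{\ell-1}$. For $d\in X^i_r$ and $t=t^i$, let
$$
x=t_1,\qquad y=t_\ell,\qquad \tau=(t_k)_{k>\ell},\qquad
W(\tau)=\max\big(\{0\}\cup\{w_k\colon \ell<k<m\}\big).
$$
Let $\tilde t=c^i_{\ell+1}\eps_i+c^j_\ell\eps_j$ be the next term of the
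sequence~(\ref{eq:harm}). By~(\ref{eq:wr}) and~(\ref{eq:harm}),
\begin{equation}\label{eq:lin}
s_iy-x=\gamma\,\tilde t,\qquad y-s_jx=\gamma\,\eps_j,\qquad
\eps_j-w_\ell=c^i_\ell(\tilde t-t_{\ell+1}).
\end{equation}
In particular $x,y,\tau$ determine $t$. Let $\Pi(\tau)$ be the set of rational
points $(x,y)$ with $x\ge0$ and
$$
\mbox{(I)}\quad s_iy-x\ge\gamma\,t_{\ell+1},\qquad\qquad
\mbox{(II)}\quad y-s_jx\ge\gamma\,W(\tau).
$$
We call it a {\em polygon of level $r$ and type $i$}, and we call its lower
boundary the diagonal. If $r=m-3$, then $s=(1,1)$ and (II) follows from (I).
Otherwise $s_1s_2>1$ by~(\ref{eq:wr}).

\begin{lemma}\label{lm:poly}
The map $d\mapsto b(d)$ is injective. Moreover, let $\tau$ occur for some
address in $X^i_r$.

{\rm(a)} The map $d\mapsto(x,y)$ is a bijection from the addresses in $X^i_r$
with this $\tau$ onto $\Pi(\tau)$.

{\rm(b)} The point $(x,y)$ lies at height $\gamma d^j_r$ above the diagonal.
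Deleting $d^j_r$ moves it vertically to the diagonal.

{\rm(c)} Equality holds in (I) exactly when $d\in X^i_{r+1}$. If $r<m-3$, then
equality holds in (II) exactly when $d\in X^j_{r+1}$, and some point of
$\Pi(\tau)$ gives equality in both.
\end{lemma}

\begin{proof}
By~(\ref{eq:w}),
$$
\eps_j-w_\ell=d^j_r+c^i_{\ell+1}\big(c^i_\ell\, d^i_{r+1}+\gamma\, d^j_r\big).
$$
Together with~(\ref{eq:lin}), this proves (I) and identifies the case of
equality. (Recall that $c^i_{\ell+1}=0$ when $r=m-3$.)

Also by~(\ref{eq:w}), $W(\tau)\le\eps_j-d^j_r-d^j_{r+1}$. This proves (II), and
shows that equality requires $d^j_r=d^j_{r+1}=0$. Conversely, let these two
entries vanish. If $\eps_j=0$, then $W(\tau)=\eps_j$. Otherwise let $h\ge r+2$
be the least level with $d^j_h>0$. Then $d^j_{h-1}=0$, and either $d^i_h=0$ or
$c^i_{h+2}=0$. So $w_{h+1}=\eps_j$, and equality holds in (II).

Thus $(x,y)\in\Pi(\tau)$, and this point is on the diagonal exactly when
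$d\in X_{r+1}$. The address $g^j_r$ has $x=0$, $y=\gamma$ and $\tau=0$, so (b)
follows.

For injectivity, let $d,d'\in X_r$ have the same string parameters, and let
$d\in X^i_r$. On $X_r$ we have
$\eps_j-w_{r+1}=c^i_{r+2}c^i_{r+1}d^i_r$, so $d'\in X^i_r$ as well. By (b), $d$
and $d'$ agree at level $r$. Delete this level and repeat. If level $m-2$ is
reached, then its entries are $\eps_1$ and $\eps_2$.

It remains to show that the whole diagonal is attained, with a break point as
stated in (c). The rest of $\Pi(\tau)$ is then reached by adding multiples of
$g^j_r$. By (b), some address $u\in X_{r+1}$ has the given $\tau$. The address
$g^i_{r+1}$ has $x=1$, $y=s_j$ and $\tau=0$. If $r=m-3$, then varying the entry
$u^i_{m-2}$ gives the whole diagonal. If $\tau=0$, then so do the multiples of
$g^i_{r+1}$.

In the other cases we use induction on the position of the last nonzero entry
of $\tau$, counted from $\ell$. Deleting $u^i_{r+1}$ does not change $\tau$, so
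we may assume that $u\in X^i_{r+1}$. Apply the lemma to the polygon of level
$r+1$ and type $i$ that contains $u$. Its horizontal segment through $u$ runs
from $x=0$ to a point $u^*\in X_{r+2}$. All addresses on this segment lie in
$X^i_{r+1}$ and have the given $\tau$, so they give equality in (I). The point
$u^*$ gives equality in (II) too. The addresses $u^*+\delta g^i_{r+1}$,
$\delta\ge0$, fill the remaining part of the diagonal.
\end{proof}

\medskip
{\bf Strings.} Let $r<m-2$ and $u\in X_{r+1}$. The {\em $i$-string of level
$r$} with center $u$ is the horizontal segment from $x=0$ to $u$ in the polygon
of type $i$ containing $u$, followed by the vertical ray from $u$ in the
polygon of type $j$. Lengths are measured by $x$ and by $y$, respectively. An
$i$-string of level $m-2$ is a ray along which only $d^i_{m-2}$ varies, and
this entry measures its length.

The last part of the above proof shows that {\em the $i$-strings of level $r+1$
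are exactly the diagonals of the polygons of level $r$ and type $i$}. Let us
compare the lengths. Before the center, the length is $x$, and the diagonal has
slope $1/s_i$. After the center, adding $\delta g^i_{r+1}$ increases the length
$t^j_{\ell+1}$ by $s_j\delta$, and increases $(x,y)$ by $(\delta,s_j\delta)$.
For $r=m-3$, the length, $x$ and $y$ all increase by $\delta$. Therefore, on a
diagonal,
\begin{equation}\label{eq:coord}
x=\eps_i=x_i,\qquad y=y_i+\mbox{const},
\end{equation}
with $x_i,y_i$ as in~(\ref{eq:xy}). So the polygons are the sails of these
(unbounded) strings.

Along an $i$-string of level 0 only $t^i_1$ changes, and it runs from $0$ to
$\infty$ at unit speed. Hence these strings extend the strings of the crystal,
and the image of $d\mapsto b(d)$ is stable under $f_1$ and $f_2$. The image
contains the highest element and is stable under scaling. So it is all of
$B_\Qset$, and from now on we identify $d$ with $b(d)$.

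\medskip
{\bf Boundary conditions.} We have
$\beta_k-\beta_{k+2}=a_{i_k}t_{k+1}-t_k-t_{k+2}$. On $\Pi(\tau)$ this vanishes
for $k\le\ell-2$, and it equals $\tilde t-t_{\ell+1}\ge0$ for $k=\ell-1$. So
the inequalities in (S2) reduce to conditions on $\tau$ together with
$\beta_\ell\ge0$. The latter has the form $y\le Y(\tau)$, where $Y(\tau)$ is an
integer if $\tau$ is integral.

Thus $B_\Qset(\lambda)$ either misses a polygon or cuts it by a horizontal
line. It follows that a string of level $r<m-2$ which meets $B_\Qset(\lambda)$
does so in an initial segment containing the center. Also, a truncated polygon
is the sail of its truncated diagonal.

On $X_{m-2}$ the conditions reduce in the same way to
$\beta_{m-1}=\lambda_{i_{m-1}}-d^i_{m-2}\ge0$ and
$\beta_m=\lambda_{i_m}-d^j_{m-2}\ge0$. They define the rectangle of
Theorem~\ref{tm:tower}.

\medskip
{\bf Integrality.} Call $d\in X^i_r$ {\em $r$-integral} if $t^i_1$ and all
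$t^i_k$ with $k\ge r+2$ are integers. For $r=m-2$ this says that both entries
of $d$ are integers. For $r<m-2$, the next lemma shows that an address of
$X^1_r\cap X^2_r$ is $r$-integral, for either choice of $i$, exactly when it
lies in $B(\infty)$. So the definition is unambiguous.

\begin{lemma}\label{lm:int}
Let $r<m-2$, $\ell=r+2$ and $u\in X^i_{r+1}$. The following are equivalent:

{\rm(a)} $t^i_1$ and all $t^i_k$ with $k>\ell$ are integers;

{\rm(b)} all $t^j_k$ with $k\ge\ell$ are integers.

\noindent When they hold, each of the conditions $\eps_j\in\Zset$ and
$t^i_\ell\in\Zset$ is equivalent to $u\in B(\infty)$.
\end{lemma}

\begin{proof}
Formula~(\ref{eq:harm}) holds for $t^i_k$ with $k\le\ell+1$. With $i$ and $j$
interchanged, it holds for $t^j_k$ with $k\le\ell$.

Both (a) and (b) imply $\eps_i\in\Zset$. For (a) this is clear. For (b) it
follows from Lemma~\ref{lm:poly}(c), which gives
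$\eps_i=W((t^j_k)_{k>\ell})$ if $r<m-3$, and from $\eps_i=t^j_m$ if $r=m-3$.
Then both also imply $c^j_\ell\eps_j\in\Zset$, by~(\ref{eq:harm}).

Assume (a) or (b). Choose $\delta\ge0$ with $\eps_j+\delta\in\Zset$, and put
$u^+=u+\delta g^j_{r+1}$. One of the sequences $t^i(u^+),t^j(u^+)$ is integral,
so both are, by (S1). Passing from $u^+$ to $u$ changes $t^i_{\ell+1}$ and
$t^j_\ell$ by the integer $c^j_\ell\delta$. It changes neither $t^i_1$ nor the
later terms. Hence both (a) and (b) hold.

If $\eps_j\in\Zset$, we can take $\delta=0$, so $u\in B(\infty)$. If
$t^i_\ell\in\Zset$, then running the recurrence backwards shows that $t^i$ is
integral.
\end{proof}

\noindent{\em Proof of Theorem~\ref{tm:tower}.} Let the vertices of $H_r$ be
the $r$-integral points of $X_r\cap B_\Qset(\lambda)$. Let its strings be the
truncated strings of level $r$ through these points. Then $H_0=B(\lambda)$, and
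$H_{m-2}$ is the required grid if $m$ is finite.

Let $r<m-2$, and let $v$ lie on the diagonal of a polygon $\Pi(\tau)$ of level
$r$ and type $i$. We claim:
\begin{itemize}
\item[(i)] $\tau$ and $x(v)$ are integral if and only if $v$ is
$(r+1)$-integral and $\eps_i(v)\in\Zset$;
\item[(ii)] $\tau$ and $y(v)$ are integral if and only if $v$ is
$(r+1)$-integral and $\eps_j(v)\in\Zset$.
\end{itemize}
Suppose $v\in X^i_{r+1}$. Then (i) is the definition. Both sides of (ii) say
that $v\in B(\infty)$, by the recurrence and Lemma~\ref{lm:int}.

Otherwise $r<m-3$ and $v\in X^j_{r+1}$. Then (ii) is Lemma~\ref{lm:int} with
the colors interchanged. Both sides of (i) say that $v\in B(\infty)$: on the
left we use $\eps_j=W(\tau)$ and~(\ref{eq:harm}), and on the right
Lemma~\ref{lm:int}.

By~(\ref{eq:coord}), $\eps_1$ and $\eps_2$ are the functions $x_1$ and $x_2$ on
$H_{r+1}$. So (i) and (ii) say the following. In a truncated polygon with
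integral $\tau$, the lines $x\in\Zset$ and $y\in\Zset$ cut out exactly the
segments drawn in the definition of $\Sscr_{s^{(r)}}(H_{r+1})$. In the other
polygons no segments are drawn. The crossings of the segments are the
$r$-integral points. Every segment contains such a point, on the side $x=0$ or
$y=Y(\tau)$. Hence $H_r=\Sscr_{s^{(r)}}(H_{r+1})$.
\hfill$\Box$\medskip

\section{From towers to crystals}\label{sec:conv}

{\bf Descents.} Let $v$ be a vertex of a web. Its {\em $i$-descent} is the
sequence $v_0=v,v_1,v_2,\ldots$, where $v_k$ is the beginning of the
$i_k$-string through $v_{k-1}$. Put $P_k=p_{i_k}(v_{k-1})$ and
$Q_k=q_{i_k}(v_{k-1})$.

Let the web be $\Sscr_s(H')$, let $v=[u,u']_h$, and put
$\delta=y_h(u')-y_h(u)$. Let $u_k,P'_k,Q'_k$ refer to the $i$-descent of the
tail $u$ in $H'$. By the construction, $v_1=[u_1,u']_i$ if $i=h$, and
$v_1=[u_1,u]_i$ otherwise. After that,
\begin{equation}\label{eq:desc}
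v_k=[u_k,u_{k-1}]_{i_k}\qquad(k\ge2).
\end{equation}
Reading off the lengths from~(\ref{eq:xy}), we get
\begin{equation}\label{eq:PQ}
\begin{aligned}
P_k&=P'_k+Q'_k/s_{i_{k+1}},\\
Q_{k+1}&=P'_k/s_{i_k}+Q'_k+\begin{cases}\delta&\mbox{if $k=1$ and $i=h$,}\\
0&\mbox{otherwise,}\end{cases}\\
Q_1&=\begin{cases}\delta&\mbox{if $i\ne h$,}\\ 0&\mbox{if $i=h$.}\end{cases}
\end{aligned}
\end{equation}
By~(\ref{eq:coord}), the same formulas hold for the unbounded strings of
Section~\ref{sec:model}. There the tail of $d\in X^h_r$ is obtained by deleting
level $r$, and $\delta$ is a fixed positive multiple of the deleted entry.

\medskip
\noindent{\em Proof of Theorem~\ref{tm:axioms}.} First let the rank be two. For
finite $m$ the claim follows from Theorem~\ref{tm:tower}, so let $m=\infty$.

Take a vertex $v$ of $G=H_0$. Put $v^{(0)}=v$, and let $v^{(r+1)}\in H_{r+1}$
be the tail of $v^{(r)}$. Record the color $h_r$ and the number $\delta_r$ of
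each step. The numbers $P_k+Q_k$ of the $i$-descent of $v$ are its string
parameters $t^i_k(v)$ in $G$. By (T0) there is an $R$ such that they vanish for
all $k>R$ and both $i$.

By~(\ref{eq:PQ}), a nonzero pair $(P'_k,Q'_k)$ forces $Q_{k+1}>0$. So a nonzero
$k$th step in a descent of $v^{(R)}$ would force $t^i_{k+R}(v)>0$. Therefore
both descents of $v^{(R)}$ are stationary. This has two consequences.

First, by~(\ref{eq:desc}), the two descents of $v$ end at the same source of
$G$. The ends of an $i$-edge have the same $i$-descent from the first step on.
As $G$ is connected, it has a unique source. Hence a vertex is determined by
its string parameters.

Second, by~(\ref{eq:PQ}), the sequences $t^1(v)$ and $t^2(v)$ depend only on
the list $(h_r,\delta_r)_{r<R}$. Every such list comes from an address $d$ that
vanishes from level $R$ on: for each $r<R$, give $d$ a suitable entry in the
color other than $h_r$. So $\psi(v):=b(d)$ has the same two sequences of string
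parameters as $v$. They are integral, so $\psi(v)\in B(\infty)$.

Thus $\psi\colon G\to B(\infty)$ is injective and preserves $\eps_1,\eps_2$. It
commutes with $e_i$, since $e_i$ just lowers $t^i_1$ by one. Let $\lambda_i$ be
the value of $\varphi_i$ at the source. By (T1),
$\varphi_i(v)=\eps_i(v)+\langle\lambda+{\rm wt}\,\psi(v),\alpha_i^\vee\rangle$.
For an element of $B(\lambda)\subset B(\infty)$, the same expression is
positive exactly when $f_i$ keeps it in $B(\lambda)$. By induction on the
distance from the source, $\psi$ is an isomorphism onto $B(\lambda)$.

For arbitrary rank we use the standard argument of~\cite{KKM,Stem}. We now know
that every 2-colored component of $G$ is a highest weight crystal. So two edges
entering a vertex can be continued backwards to a common vertex, by paths with
the same number of edges of each color. By (T0) and Newman's lemma, $G$ has a
unique source, and all paths from it to a given vertex have the same length,
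the {\em depth} of the vertex. Let $\lambda$ be given by the values of the
$\varphi_i$ at the source.

Suppose $\psi$ is an isomorphism between the parts of $G$ and $B(\lambda)$ of
depth at most $k$. It preserves each $\eps_i$, and by (T1) also each
$\varphi_i$. In both graphs, the vertices of depth $k+1$ are the $f_iv$ with
$v$ of depth $k$ and $\varphi_i(v)>0$. If $f_iv=f_jv'$ in one of the graphs,
with $i\ne j$, then $v$ and $v'$ lie in one $\{i,j\}$-component. Its source $z$
has depth at most $k$. This component and the component of the vertex matched
with $z$ are crystals with the same highest weight. So the same coincidence
holds in the other graph, and $\psi$ extends to depth $k+1$.
\hfill$\Box$\medskip

\noindent{\em Proof of Theorem~\ref{tm:rel}.} Let $K_r$ be $H_r$ with its
squares of level $r$ filled in, and let $r<m-2$. The lattice points of a sail
are closed under moving left and up within it, so they form a Young diagram.
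Hence the part of $K_r$ in one sail is a filled Young diagram with some pendant
segments, and it is contractible.

The complex $K_r$ is glued from these contractible pieces along the vertices of
$H_{r+1}$. The graph $H_{r+1}$ is glued from its strings in the same pattern.
Let $\pi_r\colon K_r\to H_{r+1}$ project each sail vertically to its diagonal.
The maps $\pi_r$ and $\iota_r$ respect the pieces and fix the gluing points. So
$\iota_r\pi_r$ is homotopic to the identity of $K_r$, and $\pi_r\iota_r$ to the
identity of $H_{r+1}$.

Let $K$ be the complex in the theorem. It follows that a loop $C$ in
$B(\lambda)$ is homotopic in $K$ to
$\iota_0\cdots\iota_{R-1}\pi_{R-1}\cdots\pi_0(C)$, for every $R\le m-2$. If $m$
is finite, take $R=m-2$. Then the loop comes from the grid, whose cells are
filled, so it is contractible. If $m=\infty$, recall that $\pi_r$ deletes level
$r$ of an address. The loop meets finitely many edges, so the addresses of its
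points vanish from some level $R$ on. Then $\pi_{R-1}\cdots\pi_0(C)$ is
constant. In both cases $K$ is simply connected.

Now suppose a nontrivial integer combination of the attached walks is zero in
the first homology group of $B(\lambda)$. Let $R$ be the highest level that
occurs in it, and apply $\pi_{R-1}\cdots\pi_0$. The squares of lower levels
become zero, and those of level $R$ return to their own boundaries in $H_R$.
These are bounded faces of planar graphs with no common edges, so they are
linearly independent. This is a contradiction. So the second homology group of
$K$ vanishes, and a simply connected acyclic 2-complex is contractible.
\hfill$\Box$\medskip

\section*{Appendix: String parameters of an address}

We use Kashiwara's embedding~\cite{Kas-93,NZ}. Color the integers $k\le0$
alternately by $\chi(k)\in\{1,2\}$. For a sequence $z=(z_k)_{k\le0}$ with
finite support, put
$$
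\sigma_k(z)=z_k+\sum_{l<k}\langle\alpha_{\chi(l)},\alpha^\vee_{\chi(k)}\rangle z_l,
\qquad \eps_i(z)=\max_{\chi(k)=i}\sigma_k(z).
$$
Call $k$ a {\em peak} if $\sigma_k(z)=\eps_{\chi(k)}(z)$. On integer sequences,
$f_i$ adds 1 at the last peak of color $i$. If $\eps_i>0$, then $e_i$ subtracts
1 at the first such peak. The connected component of the zero sequence is
$B(\infty)$.

Applying $e_i$ as many times as possible subtracts, from the entries of color
$i$ with index at most $k$, the total amount
$$
U(k)=\max\{\sigma_l(z)\colon l\le k,\ \chi(l)=i\}.
$$
Indeed, for each value from $\eps_i$ down to 1, one unit is subtracted at the
first index where $\sigma$ reaches that value. This rule is homogeneous, so it
defines string parameters for rational sequences too. The set $B_\Qset$
consists of the rational sequences that have a positive multiple in
$B(\infty)$.

A {\em chain} is an increasing sequence of peaks of alternating colors. The
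estimate in the next proof is akin to the analysis of iterated Pitman
transforms in~\cite{BBO}.

\begin{lemma}\label{lm:chain}
Let $k_1<\ldots<k_n$, with $n\le m$ and $\chi(k_1)=i$, be a chain for both $z$
and $z'$. Suppose $z'-z$ equals $\delta_h$ at $k_h$ and is zero elsewhere. If
$z\in B_\Qset$, then $z'\in B_\Qset$ and
$t^i(z')=t^i(z)+(\delta_1,\ldots,\delta_n,0,\ldots)$.
\end{lemma}

\begin{proof}
Let $z^{h}$ be obtained from $z=z^0$ by the first $h$ steps in the computation
of $t=t^i(z)$. Let $U_h$ be the function $U$ of step $h$, and put
$D_h=t_h-U_h$. This is a nonnegative nonincreasing function. Write $c_h$ for
$c^i_h$. We show by induction on $h\le n$ that
\begin{equation}\label{eq:ind}
k_h\mbox{ is a peak of }z^{h-1},\qquad\mbox{and}\qquad
c_{h-1}D_h\ge c_hD_{h-1}\ \mbox{ if }h\ge2 .
\end{equation}
The case $h=1$ is given. Let $h\ge2$, put $a=a_{i_h}$, and for $l$ of color
$i_h$ put $E(l)=\sigma_{k_h}(z^{h-1})-\sigma_l(z^{h-1})$. By the induction
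hypothesis, each step $h'<h$ changes only entries with index at most $k_{h'}$.

For $h=2$ we have $\sigma_l(z^1)=\sigma_l(z)+aU_1(l)$. So
$E(l)\ge aD_1(l)=c_2D_1(l)$. For $h\ge3$ we have
\begin{align*}
\sigma_l(z^{h-1})&=\sigma_l(z^{h-3})-U_{h-2}(l)-U_{h-2}(l-1)+aU_{h-1}(l-1)\\
&\le aU_{h-1}(l-1)-U_{h-2}(l-1).
\end{align*}
The first $h-3$ steps change $\sigma_{k_{h-2}}$ and $\sigma_{k_h}$ equally, so
$k_h$ is a peak of $z^{h-3}$. Hence
$\sigma_{k_h}(z^{h-1})=at_{h-1}-t_{h-2}$. Using~(\ref{eq:ind}) for $h-1$, we
get
$$
E(l)\ge aD_{h-1}(l-1)-D_{h-2}(l-1)\ge\Big(a-\frac{c_{h-2}}{c_{h-1}}\Big)D_{h-1}(l-1)
=\frac{c_h}{c_{h-1}}D_{h-1}(l).
$$
In both cases $E\ge0$, so $k_h$ is a peak. Then $D_h(k)$ is the minimum of
$E(l)$ over $l\le k$. Since $D_{h-1}$ is nonincreasing, (\ref{eq:ind}) follows.

The same holds for $z'$. Suppose that after $h-1$ steps the two sequences
differ exactly by $\delta_h,\ldots,\delta_n$ at $k_h,\ldots,k_n$. Their
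functions $U_h$ agree before $k_h$. From $k_h$ on they are constant, equal to
$t_h$ and $t_h+\delta_h$. So step $h$ removes the difference at $k_h$ and
leaves the others. After $n$ steps the two sequences coincide.
\end{proof}

\begin{lemma}\label{lm:move}
Let $r\le m-2$, and let $z\in B_\Qset$ have a chain of length $r+2$ that starts
with color $j$. For every rational $\delta\ge0$ there is a $z'\in B_\Qset$ that
also has such a chain and satisfies
$t^h(z')=t^h(z)+\delta\,T^h(g^i_r)$ for $h=1,2$.
\end{lemma}

\begin{proof}
Put $n=r+1$. Among the chains $k_0<k_1<\ldots<k_n$ with $\chi(k_0)=j$, take the
termwise largest one. Increase $z_{k_h}$ at rate $c^i_h$, for $h=1,\ldots,n$.

By~(\ref{eq:c}), $\sigma$ grows at rate 1 at the chain positions of color $i$,
and at rate 0 at those of color $j$. Before $k_1$ it does not change. Consider
an index $l$ with $k_h<l<k_{h+1}$, where $1\le h\le n$ and
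$k_{n+1}=+\infty$. If $l$ has the color of $k_h$, its rate exceeds the chain
rate of that color by $c^i_h$. But such an $l$ is not a peak, by the choice of
the chain. If $l$ has the other color, its rate is smaller than the chain rate
of that color by $c^i_{h+1}\ge0$.

So the chain persists until a new peak of the color of some $k_h$ appears
between $k_h$ and $k_{h+1}$. At that moment the largest chain increases
strictly, and we continue with the new one. As all indices are at most 0, this
happens only finitely many times. On each interval of time, apply
Lemma~\ref{lm:chain} to the chains $(k_1,\ldots,k_n)$ and $(k_0,\ldots,k_n)$.
\end{proof}

\noindent{\em Proof of Proposition~\ref{pr:addr}.} Start with $z=0$, for which
every index is a peak. Add the entries of $d$ by Lemma~\ref{lm:move}, from the
highest level down. After level $r$ there is a chain of length $r+2$. It
contains chains of length $r+1$ starting with either color, so the process
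continues.

It remains to explain how to add both entries of level $m-2$ when $m$ is
finite. Begin with the color $i$ for which $i_{m-1}=\chi(-1)$. The chain used
in Lemma~\ref{lm:move} is then $(-m,\ldots,-1)$, and it never changes. Since
$c^i_m=0$, the index 0 remains a peak. So $(-m+1,\ldots,0)$ is a chain of
length $m$ starting with color $i$, and the entry of color $j$ can be added
next.
\hfill$\Box$

\end{document}
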